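\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Isom}{\mathrm{Isom}}

\title[Mapping tori of 3-manifolds: a short proof]{A short proof that mapping tori of 3-manifolds have zero simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{57M05, 55R10, 20J06, 53C23}
\keywords{Simplicial volume, mapping torus, bounded cohomology, free product, 3-manifold}

\begin{document}

\begin{abstract}
Bucher and Neofytidis showed that the simplicial volume vanishes for all mapping tori of closed 3-manifolds. We give a short proof of their theorem. The passage from reducible to irreducible fibers, which takes up most of the original argument, follows from the Kurosh subgroup theorem and the Wang sequence, with no information about the homeomorphisms of a connected sum. The aspherical fibers are then treated all together, by evaluating a bounded cohomology class piece by piece along the torus decomposition. The only theorems on bounded cohomology that we need are duality and Gromov's Mapping Theorem.
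\end{abstract}

\maketitle

\section{Introduction}

The $\ell^1$-semi-norm $\|\alpha\|_1$ of a real singular homology class $\alpha$ is the infimum of $\sum_j|\lambda_j|$ over all cycles $\sum_j\lambda_j\sigma_j$ in that class. Its value on the fundamental class of a closed oriented manifold $X$ is Gromov's simplicial volume $\|X\|$; see~\cite{Gromov}. For a non-orientable manifold one takes half the simplicial volume of the orientation cover.

For manifolds that fiber over the circle, the behavior of this invariant depends on the dimension. Fibered hyperbolic 3-manifolds, and their products with hyperbolic manifolds, have positive simplicial volume and provide examples in dimension three and in every dimension from five on. On the other hand, L\"oh and Moraschini~\cite{LM} proved vanishing when the fiber has an open cover by sufficiently few amenable sets. In dimension four no condition on the fiber is needed:

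\begin{thm}[Bucher--Neofytidis {\cite[Theorem 1.2]{BN}}]\label{t:main}
If $f$ is a self-homeomorphism of a closed 3-manifold $M$, then its mapping torus satisfies $\|M\rtimes_fS^1\|=0$.
\end{thm}

Applications to fiber bundles and to hyperbolic groups can be found in~\cite{BN}. The purpose of this note is to give a simpler proof.

We know of two earlier proofs. Bucher and Neofytidis start from McCullough's factorization~\cite{Mc} of a homeomorphism of a reducible 3-manifold into four types of maps. They model each type on a classifying space, and enlarge that space by auxiliary circles in order to separate the summands. For prime fibers they go through the Thurston geometries, and they handle a non-trivial torus decomposition using a finite cover of the fiber and the additivity theorem of~\cite{BBFIPP}. More recently, Bargagnati, Casali, Milizia and Moraschini~\cite{BCMM} proved the stronger statement that the minimal volume entropy vanishes. They construct open covers of small cardinality in the prime case, and adapt the method of~\cite{BN} in the reducible case.

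We work with fundamental groups instead. Call a group $G$ \emph{$d$-null} if the $\ell^1$-semi-norm vanishes identically on $H_d(G;\R)$. The analysis of homeomorphisms of connected sums is replaced by the following statement, which holds in all dimensions and is proved in half a page.

\begin{thm}\label{t:free}
Let $q\geq3$ and let
\[
\pi=G_1*\cdots*G_n*K_1*\cdots*K_m,\qquad n,m\geq 0,
\]
where each $G_i$ is the fundamental group of a closed orientable aspherical $q$-manifold and each $K_j$ is finite or infinite cyclic. If all semi-direct products $G_i\rtimes\Z$ are $(q+1)$-null, then $\pi\rtimes_\varphi\Z$ is $(q+1)$-null for every automorphism $\varphi$ of $\pi$.
\end{thm}

This plays the role of~\cite[Theorem 1.7]{BN}. It assumes nothing about the form of $\varphi$, but its hypothesis concerns all automorphisms of the factors, not only those induced by homeomorphisms. It has the following consequence, which contains the result on connected sums of hyperbolic manifolds in~\cite[Corollary 1.9]{BN}.

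\begin{cor}\label{c:higher}
Let $q\geq3$ and let $M$ be a connected sum of copies of $S^{q-1}\times S^1$ and of closed oriented aspherical $q$-manifolds $M_i$ with $\Out(\pi_1(M_i))$ finite. Then all mapping tori of self-homeomorphisms of $M$ have zero simplicial volume.
\end{cor}

Theorem \ref{t:free} leaves us with an aspherical fiber. We cut the mapping torus along the torus bundles that come from the torus decomposition of the fiber, if there are any. Since these have solvable fundamental groups, a bounded cohomology class can be evaluated on each piece separately. The value does not change when we divide the fundamental group of the piece by an amenable normal subgroup, and after this division there is no relative homology left in degree four. Thus we need neither the additivity theorem, nor finite covers of the fiber, nor a normal form for the monodromy on a piece, and the closed geometric fibers require no separate discussion.

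\begin{rem}
The tools are all known. The two-step plan and the use of the Wang sequence, the Mapping Theorem and Mostow rigidity come from~\cite{BN}, and the quotients in Lemma \ref{l:pieces} are algebraic versions of the circle fibrations used there. The fact that a power of an automorphism preserves the one-ended free factors up to conjugacy appears in the proof of~\cite[Corollary 1.9]{BN}, where it serves to verify the hypothesis of their Theorem 1.7. Our observation is that this fact makes the constructions behind that theorem unnecessary. The subgroups $\Gamma_i$ of Section \ref{s:free} are familiar in geometric group theory as suspensions of free factors; see for example~\cite{DL}. The isomorphism behind Lemma \ref{l:pairing} is standard (see the introduction of~\cite{BBFIPP}), and Li, L\"oh and Moraschini~\cite{LLM} have used it to prove vanishing results for gluings.
\end{rem}

\subsection*{Outline}
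Section \ref{s:prelim} recalls what we need about homology and bounded cohomology. Theorems \ref{t:free} and \ref{t:main} are proved in Sections \ref{s:free} and \ref{s:main} respectively, and Corollary \ref{c:higher} in Section \ref{s:cor}.

\section{Preliminary observations}\label{s:prelim}

All coefficients are real, groups are countable, and spaces and pairs have the homotopy type of countable CW-complexes and CW-pairs. The homology of a group $G$, with its semi-norm, is that of a classifying space $BG$.

Let $g$ be a self-homotopy equivalence of a connected space $X$. The mapping torus $X\rtimes_gS^1$ has fundamental group $\pi_1(X)\rtimes_{g_*}\Z$, and it is aspherical if $X$ is. Up to isomorphism, this group depends only on the outer class of $g_*$.

We use three standard facts about the homology of groups; see~\cite{Brown}.
\begin{itemize}
\item[(H1)] An extension $1\to H\to G\to\Z\to1$ has an exact Wang sequence
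\[
H_{d}(H)\longrightarrow H_{d}(G)\longrightarrow H_{d-1}(H)\xrightarrow{\,1-t_*\,}H_{d-1}(H),
\]
where $t\in G$ is any lift of $1\in\Z$, acting by conjugation. The sequence is natural for maps of extensions over the identity of $\Z$. So if $H_d(H)=0$, then $H_d(G)$ is naturally isomorphic to the space of invariants $H_{d-1}(H)^{\Z}$.
\item[(H2)] If $G'\leq G$ has finite index, then $H_d(G')\to H_d(G)$ is onto, by transfer. Since induced maps do not increase the semi-norm, $G$ is $d$-null whenever $G'$ is. In particular, when proving that $H\rtimes_\varphi\Z$ is $d$-null, we may replace $\varphi$ by a positive power.
\item[(H3)] If $S$ has infinite index in the fundamental group of an aspherical $q$-manifold, then $H_q(S)=0$. Indeed, the corresponding cover is a connected non-compact $q$-manifold and a model for $BS$.
\end{itemize}

The bounded cohomology $H_b^*(X)$ is the cohomology of the complex of singular cochains that are bounded as functions on singular simplices. Evaluation gives a pairing $\langle\cdot,\cdot\rangle$ between $H^d_b(X)$ and $H_d(X)$.

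\begin{thm}[{\cite[Sections 1.1 and 3.1]{Gromov}}; see also {\cite[Chapters 5 and 6]{Frigerio}}]\label{t:gromov}
\
\begin{itemize}
\item[(a)] \emph{(Duality)} A class $\alpha\in H_d(X)$ has $\|\alpha\|_1=0$ if and only if $\langle\beta,\alpha\rangle=0$ for all $\beta\in H^d_b(X)$.
\item[(b)] \emph{(Mapping Theorem)} If a map $u\colon X\to Y$ of connected spaces induces a surjection with amenable kernel on fundamental groups, then $u^*\colon H_b^*(Y)\to H_b^*(X)$ is an isomorphism.
\end{itemize}
\end{thm}

Applying this to the classifying map, we see that a closed connected oriented $d$-manifold with $d$-null fundamental group has zero simplicial volume.

We say that a pair $(X,A)$ is \emph{solvable} if $A$ has finitely many components, possibly none, and each of them has solvable fundamental group. For such pairs, absolute bounded classes can be evaluated on relative cycles.

\begin{lem}\label{l:pairing}
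For solvable pairs $(X,A)$ there is a bilinear pairing $\langle\cdot,\cdot\rangle\colon H_b^4(X)\times H_4(X,A)\to\R$, equal to the usual one when $A=\emptyset$, such that
\begin{equation}\label{eq:natural}
\langle u^*\beta,\alpha\rangle=\langle\beta,u_*\alpha\rangle
\end{equation}
for every map of solvable pairs $u\colon(X',A')\to(X,A)$ and all $\beta\in H^4_b(X)$, $\alpha\in H_4(X',A')$.
\end{lem}

\begin{proof}
Let $H_b^*(X,A)$ be the cohomology of the bounded cochains that vanish on the simplices in $A$. Bounded cochains on $A$ extend by zero to $X$, so there is an exact sequence
\[
H_b^3(A)\longrightarrow H_b^4(X,A)\longrightarrow H_b^4(X)\longrightarrow H_b^4(A).
\]
The outer terms vanish by the Mapping Theorem, applied to the map from each component of $A$ to a point. Hence every $\beta\in H_b^4(X)$ has a unique preimage $\bar\beta\in H^4_b(X,A)$, and we let $\langle\beta,\alpha\rangle$ be the value of $\bar\beta$ on $\alpha$. Uniqueness gives $\overline{u^*\beta}=u^*\bar\beta$, and (\ref{eq:natural}) follows.
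\end{proof}

\section{Proof of Theorem \ref{t:free}}\label{s:free}

Let $\mathcal S$ be the set of subgroups of $\pi$ that are infinite, non-cyclic and freely indecomposable. Each $G_i$ belongs to $\mathcal S$. Indeed, $H_q(G_i)\neq0$ shows that $G_i$ is infinite and non-cyclic; and in a non-trivial splitting $G_i=S*S'$ both factors would have infinite index, giving $H_q(G_i)=H_q(S)\oplus H_q(S')=0$ by (H3).

The Kurosh subgroup theorem~\cite[I.5.5]{Serre} says that every subgroup of $\pi$ is a free product of a free group and of conjugates of subgroups of the factors. So every member of $\mathcal S$ lies in a conjugate of some $G_i$. Since distinct conjugates of factors intersect trivially, the conjugates of the $G_i$ are exactly the maximal members of $\mathcal S$. Therefore $\varphi$ permutes the conjugacy classes of $G_1,\dots,G_n$. By (H2) we may pass to a power of $\varphi$ and assume that
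\[
\varphi(G_i)=\gamma_iG_i\gamma_i^{-1}\qquad\text{for some }\gamma_i\in\pi,\quad i=1,\dots,n.
\]

Write $G=\pi\rtimes_\varphi\Z=\pi\rtimes\langle t\rangle$, where $txt^{-1}=\varphi(x)$ for $x\in\pi$. The element $t_i=\gamma_i^{-1}t$ normalizes $G_i$ and maps to $1\in\Z$. Thus $G$ contains the subgroup $\Gamma_i=G_i\rtimes\langle t_i\rangle$, and the inclusion is a map of extensions over the identity of $\Z$.

The groups $K_j$ have no real homology in degrees $d\geq2$, so in these degrees the inclusions induce an isomorphism $\bigoplus_iH_d(G_i)\cong H_d(\pi)$. In particular $H_{q+1}(\pi)=0$. The isomorphism is $\Z$-equivariant, because $t_i$ and $t$ differ by an element of $\pi$ and hence act in the same way on $H_d(\pi)$. Now (H1) gives a commutative square
\[
\xymatrix{
\bigoplus_iH_{q+1}(\Gamma_i)\ar[r]\ar[d]_{\cong}&H_{q+1}(G)\ar[d]^{\cong}\\
\bigoplus_iH_q(G_i)^{\Z}\ar[r]^-{\cong}&H_q(\pi)^{\Z}.
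}
\]
So every class in $H_{q+1}(G)$ is a sum of images of classes in the $H_{q+1}(\Gamma_i)$. These have zero semi-norm by hypothesis, and hence $G$ is $(q+1)$-null. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

By Theorem \ref{t:free}, everything will come down to the following statement.

\begin{prop}\label{p:irreducible}
Let $N$ be a closed connected orientable irreducible 3-manifold with infinite fundamental group. Then $\pi_1(N)\rtimes_\varphi\Z$ is $4$-null for every automorphism $\varphi$.
\end{prop}

\subsection{Reduction to irreducible fibers}\label{s:reduction}

Each component of a finite cover of $M\rtimes_fS^1$ is again the mapping torus of a homeomorphism of a closed connected 3-manifold. We may therefore assume that $M$ is connected and that $M\rtimes_fS^1$, and with it $M$, is orientable.

Write $M$ as a connected sum of prime manifolds. Each summand is either $S^2\times S^1$ or irreducible, and the irreducible ones with infinite fundamental group are aspherical by the Sphere Theorem; see~\cite[Chapter 1]{AFW}. Hence $\pi_1(M)$ is a free product as in Theorem \ref{t:free} with $q=3$, and Proposition \ref{p:irreducible} supplies the hypothesis of that theorem. We conclude that $\pi_1(M\rtimes_fS^1)$ is $4$-null, and so $\|M\rtimes_fS^1\|=0$ by Theorem \ref{t:gromov}.

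\subsection{Mapping tori of irreducible 3-manifolds}

It remains to prove Proposition \ref{p:irreducible}. We use the following classical results about $N$.

\begin{itemize}
\item[(M1)] (Torus decomposition and geometrization; see~\cite[Sections 1.6 and 1.7]{AFW}.) There is a finite, possibly empty, union $\mathcal T\subset N$ of disjoint incompressible tori that cuts $N$ into compact \emph{pieces}, each of which is Seifert fibered or hyperbolic. Here hyperbolic means that the interior has a complete hyperbolic metric of finite volume. We take $\mathcal T$ with the least number of components; it is then unique up to isotopy.
\item[(M2)] (Waldhausen~\cite{Wa}.) If $N$ contains an incompressible torus, then every self-homotopy equivalence of $N$ is homotopic to a piecewise linear homeomorphism.
\item[(M3)] (Mostow--Prasad rigidity~\cite{Mostow,Prasad}.) If $P$ is a hyperbolic piece, then $\Out(\pi_1(P))$ is finite.
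\item[(M4)] (See~\cite[Sections 2 and 3]{Scott}.) If $P$ is a Seifert fibered piece, then a regular fiber generates a cyclic normal subgroup $C$ of $\pi_1(P)$. The quotient $\Lambda=\pi_1(P)/C$ is the fundamental group of the base orbifold, and is either virtually abelian or a lattice in $\Isom(\Hyp^2)$.
\end{itemize}

Call a group $Q$ \emph{small} if $H_4(Q)=0$ and $H_3(S)=0$ for every solvable subgroup $S\leq Q$.

\begin{lem}\label{l:pieces}
Let $P$ be a piece and let $\psi$ be an automorphism of $\pi_1(P)$, assumed to be inner if $P$ is hyperbolic. Then $\Gamma=\pi_1(P)\rtimes_\psi\Z$ maps onto a small group $Q$ with amenable kernel.
\end{lem}

\begin{proof}
If $P$ is hyperbolic, then $\Gamma\cong\pi_1(P)\times\Z$ and we take $Q=\pi_1(P)$. Since $P$ is an aspherical 3-manifold, $H_4(Q)=0$. A lattice in $\Isom(\Hyp^3)$ is not virtually solvable, so every solvable subgroup $S\leq Q$ has infinite index, and $H_3(S)=0$ by (H3).

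Let $P$ be Seifert fibered, with $C$ and $\Lambda$ as in (M4). If $\Lambda$ is virtually abelian, then $\Gamma$ is amenable and we take $Q=1$. Otherwise $\Lambda$ is a lattice in $\Isom(\Hyp^2)$. It then has no non-trivial cyclic normal subgroup, since a lattice cannot preserve the fixed set in $\Hyp^2\cup\partial\Hyp^2$ of a non-trivial isometry. So $\psi^{\pm1}(C)$ has trivial image in $\Lambda$, which means that $C$ is normal in $\Gamma$. We take $Q=\Gamma/C=\Lambda\rtimes\Z$.

The group $\Lambda$ is virtually the fundamental group of a hyperbolic surface, so $H_3(\Lambda)=H_4(\Lambda)=0$ by (H2), and $H_4(Q)=0$ by (H1). If $S\leq Q$ is solvable, then $S\cap\Lambda$ is a discrete solvable group of isometries of $\Hyp^2$, hence virtually cyclic. So $H_2(S\cap\Lambda)=H_3(S\cap\Lambda)=0$ by (H2). As $S/(S\cap\Lambda)$ is trivial or infinite cyclic, we get $H_3(S)=0$ by (H1).
\end{proof}

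\begin{lem}\label{l:vanishing}
Let $(W,V)$ be a solvable CW-pair with $W$ connected. Suppose that $\pi_1(W)$ maps onto a small group $Q$ with amenable kernel. Then $\langle\beta,\alpha\rangle=0$ for all $\beta\in H_b^4(W)$ and $\alpha\in H_4(W,V)$.
\end{lem}

\begin{proof}
Realize the surjection by a map $u\colon W\to BQ$. On each component $V_j$ of $V$, it lifts to the cover $BS_j$ of $BQ$ that corresponds to the image $S_j$ of $\pi_1(V_j)$. The groups $S_j$ are solvable. Let $Y\simeq BQ$ be the mapping cylinder of the projection from $Z=\bigsqcup_jBS_j$ to $BQ$. Sliding along the cylinder moves $u|_V$ into $Z$, and by the homotopy extension property $u$ is homotopic in $Y$ to a map of solvable pairs
\[
u\colon(W,V)\longrightarrow(Y,Z).
\]
Since $Q$ is small, the outer terms of the exact sequence
\[
H_4(Q)\longrightarrow H_4(Y,Z)\longrightarrow\bigoplus_jH_3(S_j)
\]
vanish, and so $u_*\alpha=0$. By the Mapping Theorem, $\beta=u^*\beta'$ for some $\beta'\in H_b^4(Y)$. Hence $\langle\beta,\alpha\rangle=\langle\beta',u_*\alpha\rangle=0$ by (\ref{eq:natural}).
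\end{proof}

\begin{proof}[Proof of Proposition \ref{p:irreducible}]
As $N$ is aspherical, the outer class of $\varphi$ is induced by a self-homotopy equivalence $g$ of $N$. If $\mathcal T=\emptyset$, we take $g$ cellular. If $\mathcal T\neq\emptyset$, we use (M2) and the uniqueness in (M1) to take for $g$ a piecewise linear homeomorphism with $g(\mathcal T)=\mathcal T$. In both cases $g$ permutes the pieces $P_1,\dots,P_s$. By (H2) and (M3), we may pass to a power and assume that $g$ induces a self-map $g_i$ of each $(P_i,\partial P_i)$, and that $g_i$ induces the trivial outer automorphism of $\pi_1(P_i)$ when $P_i$ is hyperbolic. Set
\[
(X,A)=(N\rtimes_gS^1,\ \mathcal T\rtimes_gS^1),\qquad (W_i,V_i)=(P_i\rtimes_{g_i}S^1,\ \partial P_i\rtimes_{g_i}S^1).
\]
Then $X$ is a classifying space for $\pi_1(N)\rtimes_\varphi\Z$. The components of $A$ and of the $V_i$ are torus bundles over the circle, so all these pairs are solvable. By excision, the natural maps $\iota_i\colon(W_i,V_i)\to(X,A)$ induce an isomorphism $\bigoplus_iH_4(W_i,V_i)\cong H_4(X,A)$.

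Let $\alpha\in H_4(X)$, and write its image in $H_4(X,A)$ as $\sum_i(\iota_i)_*\alpha_i$. Let $\beta\in H_b^4(X)$. Applying (\ref{eq:natural}) to $(X,\emptyset)\to(X,A)$ and to the $\iota_i$, and then Lemmas \ref{l:pieces} and \ref{l:vanishing}, we find
\[
\langle\beta,\alpha\rangle=\sum_{i=1}^s\langle\beta,(\iota_i)_*\alpha_i\rangle=\sum_{i=1}^s\langle\iota_i^*\beta,\alpha_i\rangle=0.
\]
By duality, $\|\alpha\|_1=0$.
\end{proof}

Together with Section \ref{s:reduction}, this proves Theorem \ref{t:main}.

\section{Proof of Corollary \ref{c:higher}}\label{s:cor}

Put $G_i=\pi_1(M_i)$. The projection $G_i\times\Z\to G_i$ has amenable kernel and $H_{q+1}(G_i)=0$, so $G_i\times\Z$ is $(q+1)$-null by Theorem \ref{t:gromov}. Since $\Out(G_i)$ is finite, every semi-direct product $G_i\rtimes\Z$ contains a copy of $G_i\times\Z$ with finite index, and is therefore $(q+1)$-null by (H2). The group $\pi_1(M)$ is the free product of the $G_i$ and of infinite cyclic groups, so Theorem \ref{t:free} shows that every mapping torus of $M$ has $(q+1)$-null fundamental group. After squaring the monodromy if it reverses orientation, the corollary follows from Theorem \ref{t:gromov}. \qed

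\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, Z\"urich, 2015.

\bibitem{BCMM} G. Bargagnati, A. Casali, F. Milizia and M. Moraschini, \emph{Minimal volume entropy of mapping tori over 3-manifolds}, arXiv:2509.17851.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, New York, 1982.

\bibitem{BBFIPP} M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini and M. B. Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6} (2014), 1--25.

\bibitem{BN} M. Bucher and C. Neofytidis, \emph{The simplicial volume of mapping tori of 3-manifolds}, Math. Ann. \textbf{376} (2020), 1429--1447; arXiv:1812.10726.

\bibitem{DL} F. Dahmani and R. Li, \emph{Relative hyperbolicity for automorphisms of free products and free groups}, arXiv:1901.06760.

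\bibitem{Frigerio} R. Frigerio, \emph{Bounded cohomology of discrete groups}, Mathematical Surveys and Monographs 227, American Mathematical Society, Providence, 2017.

\bibitem{Gromov} M. Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

\bibitem{LLM} K. Li, C. L\"oh and M. Moraschini, \emph{Bounded acyclicity and relative simplicial volume}, arXiv:2202.05606.

\bibitem{LM} C. L\"oh and M. Moraschini, \emph{Topological volumes of fibrations: a note on open covers}, arXiv:2104.06038.

\bibitem{Mc} D. McCullough, \emph{Mappings of reducible 3-manifolds}, in: Geometric and algebraic topology, Banach Center Publ. 18, PWN, Warsaw, 1986, 61--76.

\bibitem{Mostow} G. D. Mostow, \emph{Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{34} (1968), 53--104.

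\bibitem{Prasad} G. Prasad, \emph{Strong rigidity of $\mathbb{Q}$-rank 1 lattices}, Invent. Math. \textbf{21} (1973), 255--286.

\bibitem{Scott} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
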